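# Out-of-time-order correlators and the volume law of orbital entanglement in electronic structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the hydrogen chain H₄ have suggested that operator spreading grows with bond length, and that orbital entanglement obeys an area law at equilibrium and a volume law away from it. We address both questions analytically for periodic molecules of any length, with unscreened Coulomb interactions of any strength. We prove that a small fraction of the qubit register carries an entropy $h[(1-\sqrt F)/2]$ per qubit, where $h$ is the binary entropy and $F$ is the fidelity of a time-reversal echo. An imperfect echo thus forces a volume law, and the area law fails for long chains even at equilibrium. Geometry sets the slope, which for well-separated hydrogen molecules peaks near 0.29 bits per qubit at the equilibrium bond length and reaches one bit for stretched bonds. We also show that stretching enhances the out-of-time-order correlator (OTOC) signal at every chain length, although its sum over all qubits is bounded independently of that length.

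---

Molecules are usually simulated on a quantum computer by assigning one qubit to each delocalized spin orbital [1]. The spread of an error through this register affects the reliability of the simulation, and the entanglement of the register limits its classical description by matrix product states. Both depend on the positions of the nuclei.

Joven and Bastidas [2] studied this dependence numerically for H₄, using an echo protocol motivated by Ref. [3]. They found stronger operator spreading far from equilibrium. Their entropies for two, three and four qubits resembled an area law at equilibrium and a volume law in the stretched chain, and they asked whether this behavior is generic. Our aim is to answer that question for long periodic molecules.

We use two consequences of charge conservation. First, the Coulomb field changes only through currents, so its slow decay does not spoil bounds on operator growth. Second, smoothly weighted charges fluctuate very little. This lets us construct, for each orbital in a small set, a partner outside the set that carries almost all of its correlations. The entropies of the orbitals then add.

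Volume laws in momentum space have been found perturbatively and numerically in ground states [4,5] and after quenches of disordered fermions [6]. Occupation numbers are known to bound orbital entanglement from above [7]. The closest work is that of Flynn, Tang, Chandran and Laumann [8]. They showed, order by order in perturbation theory, that the Rényi entropies of a thin momentum shell are sums of single-mode entropies in ground states with short-range interactions. They also suggested an extension to Coulomb forces. The additive form of our law is theirs, and it is in the spirit of the fermionic central limit theorem [9]. We give a nonperturbative proof with a finite-size error bound, for the von Neumann entropy and real-time Coulomb dynamics.

*Periodic molecules on a qubit register:* Consider a ring of $N$ identical neutral cells with $f$ spin orbitals each. The minimal-basis hydrogen ring H$_{2N}$, with bonds alternating between $R-2r$ and $R+2r$ as in Ref. [2], has $f=4$. We take an orthonormal basis whose orbitals and their gradients decay exponentially, uniformly in $N$. Let $c_\mu$, with $\mu=(x,\beta)$, annihilate orbital $\beta$ of cell $x$. Let $q_x$ be the electron number of that cell minus its nuclear charge. Up to a constant, the Born–Oppenheimer Hamiltonian is

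$$
H=\tfrac12\sum_{x,y}V(x-y)\,q_xq_y+H',\qquad H'=\sum_\gamma J_\gamma M_\gamma . \tag{1}
$$

Here $V(z)$ is the Coulomb potential between cell centers, with $V(0)=0$. Each $M_\gamma$ is a monomial $c^\dagger c$ or $c^\dagger c^\dagger cc$ that moves electrons over a total distance $\lambda_\gamma$. With distances measured along the ring and $\nabla$ denoting the lattice difference,

$$
|V(z)|\le\frac{v}{1+|z|},\qquad |\nabla V(z)|\le\frac{v}{1+z^2},\qquad \sum_{\gamma\ni x}|J_\gamma|(1+\lambda_\gamma^2)\le J, \tag{2}
$$

where $v$ and $J$ do not depend on $N$. Indeed, the product of orbitals $\mu$ and $\mu'$ has total charge $\delta_{\mu\mu'}$ and is exponentially small in their separation. Its interaction with another such product, or with a cell of nuclei, at distance $z$ is a monopole term plus an $O(z^{-2})$ remainder with the same exponential prefactors. The monopole terms form the first sum in Eq. (1). Our general bounds use only Eq. (2), translation invariance and conservation of $S^z$.

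The qubits represent Bloch orbitals $a_j$ of definite momentum and spin, with $\sigma^z_j=2a_j^\dagger a_j-1$. We order them band by band and monotonically in $|k|$, which is the energy order for separated monotonic bands. The initial state $\psi_0$ is a neutral determinant of these orbitals, such as the restricted Hartree–Fock state, and $\psi_T=e^{-iHT}\psi_0$. Let $\Pi$ be the projector onto the occupied orbitals and $\Xi(z)=\sum_{\beta,\beta'}|\Pi_{0\beta,z\beta'}|^2$. We distinguish two conditions,

$$
\text{(I)}\quad \sum_z z^2\,\Xi(z)\le C,\qquad\qquad \text{(II)}\quad \Xi(z)\le \frac{C}{1+z^2}. \tag{3}
$$

Condition (I) describes an insulator with finite localization length. Condition (II) is weaker and also covers the Fermi sea of the equidistant ring. The constants $C$ and $\kappa\ge1$ below depend only on $f$ and on the bounds in Eqs. (2) and (3).

*Out-of-time-order correlators with Coulomb interactions:* The protocol of Ref. [2] evolves forward, applies $e^{-i\alpha\sigma_j^z/2}$, and evolves backward. We take $\alpha=\pi$, since other angles only multiply $1-\mathcal F_{ij}$ and $1-F_j$ below by $\sin^2(\alpha/2)$. Set $d_j=a_j$ for virtual orbitals and $d_j=a_j^\dagger$ for occupied ones, so that $d_j\psi_0=0$. With $n_j=\langle a_j^\dagger a_j\rangle_T$, the OTOC and the echo fidelity are

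$$
\begin{aligned}
\mathcal F_{ij}&=\langle\sigma^z_j(T)\sigma_i^z\sigma_j^z(T)\sigma_i^z\rangle_0=1-2\|d_i\,\sigma_j^z(T)\psi_0\|^2,\\
F_j&=|\langle\sigma_j^z(T)\rangle_0|^2=(1-2n_j)^2 .
\end{aligned} \tag{4}
$$

Our first result is that, for every geometry and every $N$,

$$
\mathcal F_{ij}\ge 2F_j-1,\qquad 4(1-F_j)\le\sum_i(1-\mathcal F_{ij})\le Ce^{2\kappa T}. \tag{5}
$$

An error therefore cannot affect a finite fraction of the register before a time of order $\log N$.

The lower bounds follow directly from Eq. (4). The part of $\sigma_j^z(T)\psi_0$ orthogonal to $\psi_0$ has squared norm $1-F_j$. It contains at least one particle and one hole, so $\mathcal K=\sum_i d_i^\dagger d_i$ is at least 2 on it.

For the upper bound we adapt the Lieb–Robinson argument [10]. Its power-law versions normally require summable couplings [11], which $1/z$ is not. We therefore track the Coulomb field $\Phi_x=\sum_yV(x-y)q_y$ as a separate variable. For a weighted charge $D=\sum_yw(y)q_y$, define $\Delta_\gamma(w)$ by $[D,M_\gamma]=\Delta_\gamma(w)M_\gamma$. Over the translates of one monomial, $\Delta_\gamma(w)$ has $\ell^1$ norm at most $\lambda_\gamma\|\nabla w\|_1$ and $\ell^2$ norm at most $\lambda_\gamma\|\nabla w\|_2$. The equations of motion are

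$$
i\dot c_\mu=\Phi_xc_\mu+[c_\mu,H'],\qquad i\dot D=\sum_\gamma J_\gamma\Delta_\gamma(w)M_\gamma . \tag{6}
$$

The second equation applies to $\Phi_x$ with $w=V_x:=V(x-\cdot)$, and $\nabla V$ is summable.

For an operator $Z$ of definite fermion parity, write $[\cdot,\cdot\}$ for the graded commutator and define

$$
G_\mu(t)=\|[c_\mu(t),Z\}\|+\|[c^\dagger_\mu(t),Z\}\|,\qquad \Theta_x(t)=\|[\Phi_x(t),Z]\|,
$$

together with $\|Z\|_*=\|G(0)\|_2+\|\Theta(0)\|_2$. In the equation for $[c_\mu(t),Z\}$, the term $\Phi_x(t)[c_\mu(t),Z\}$ generates a unitary and does not change the norm. The Leibniz rule bounds the remaining terms, giving

$$
|\dot G_\mu|\le2\Theta_x+C\sum_{\gamma\ni\mu}|J_\gamma|\sum_{\mu'\in\gamma}G_{\mu'},\qquad
|\dot\Theta_x|\le C\sum_\gamma|J_\gamma\Delta_\gamma(V_x)|\sum_{\mu'\in\gamma}G_{\mu'} .
$$

Both kernels are translation invariant and summable by Eq. (2), hence bounded on $\ell^2$. Grönwall's inequality gives $\|Z(T)\|_*\le e^{\kappa T}\|Z\|_*$.

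Now $d_iZ(T)\psi_0=[d_i,Z(T)\}\psi_0$. Adding the terms with $d_i^\dagger$ in place of $d_i$ makes the sum of squared norms independent of the orbital basis, so we may evaluate it with the $c_\mu$. Since $\mathcal K\ge1$ on states orthogonal to $\psi_0$, we obtain the Poincaré inequality

$$
\|(Z-\langle Z\rangle_T)\psi_T\|^2\le\sum_i\|d_iZ(T)\psi_0\|^2\le e^{2\kappa T}\|Z\|_*^2 . \tag{7}
$$

Every normalized orbital has $\|a_j\|_*\le1+\|V\|_2$. Thus $\|\sigma_j^z\|_*\le C$, which completes the proof of Eq. (5).

We will need two further estimates. If $Z$ is even and supported on $\ell$ consecutive cells, then

$$
\|Z\|_*\le C\log(2\ell)\,\|G(0)\|_2 . \tag{8}
$$

This follows from $\Theta_x\le\sum_{y,\beta}|V(x-y)|G_{y\beta}$ and Young's inequality, using the $\ell^1$ norm of $V$ up to distance $\ell$ and its $\ell^2$ norm beyond.

Next, Eqs. (2) and (6) and Young's inequality give $\|\dot D\|_*\le C\|\nabla w\|_2$. Neutrality and translation invariance make $\langle D\rangle_t$ and $\langle\dot D\rangle_t$ vanish. Integrating Eq. (7) for $\dot D$, and using Wick's theorem at $t=0$, we find

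$$
\|D\psi_T\|\le\Big[\tfrac12\sum_z\Xi(z)\,\|w(\cdot+z)-w\|_2^2\Big]^{1/2}+Ce^{\kappa T}\|\nabla w\|_2 . \tag{9}
$$

*Bond length and operator spreading:* The two geometries compared in Ref. [2] become solvable as $R\to\infty$. First keep the short bond fixed, which gives isolated H₂ molecules with bonding and antibonding orbitals $g$ and $u$. Let $\psi_0$ fill the $g$ band. Each molecule oscillates between $g^2$ and $u^2$, and the probability of $u^2$ is

$$
p(T)=\frac{4K^2}{\Omega^2}\sin^2\frac{\Omega T}{2},\qquad \Omega^2=E^2+4K^2 . \tag{10}
$$

Here $E$ is the energy difference of the two configurations and $K$ is the exchange integral.

The one- and three-electron states of a molecule are fixed by spin and inversion symmetry, so they are eigenstates. Hence $g_{x\uparrow}(T)\psi_0=\zeta_1g_{x\uparrow}\psi_0$ and $g^\dagger_{x\uparrow}(T)\psi_0=\zeta_2t_x^\dagger\psi_0$. Here $t_x^\dagger=u^\dagger_{x\uparrow}u^\dagger_{x\downarrow}g_{x\downarrow}$, $|\zeta_1|^2=1-p$ and $|\zeta_2|^2=p$. For an occupied spin-up orbital $j$ of momentum $k$,

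$$
a_j^\dagger(T)a_j(T)\psi_0=(1-p)\psi_0+\zeta_1\zeta_2\,t_k^\dagger a_j\psi_0+O(N^{-1/2}).
$$

The remainder comes from terms with both operators on one molecule. Everything orthogonal to $\psi_0$, including the remainder, has $\mathcal K=4$. Therefore

$$
F_j=(1-2p)^2,\qquad \mathcal F_{jj}=1-8p(1-p)+O(N^{-1/2}),\qquad \sum_i(1-\mathcal F_{ij})=32\,p(1-p). \tag{11}
$$

At the equilibrium bond length $1.4a_0$, the tabulated STO-3G integrals [12] give $E=1.577$ and $K=0.181$ hartree. Then $p<0.051$, and every OTOC stays above $0.61$ at all times. Stretching the bond sends $E$ to zero. Once $E\le2K$, the probability $p$ passes through $1/2$, where $F_j=0$ and $\mathcal F_{jj}\to-1$.

For the equidistant ring ($r=0$), only the repulsion $U$ on each atom survives. Take the closed-shell Fermi sea, whose density matrix between atoms $z$ sites apart tends to $\Pi_z=\sin(\pi z/2)/\pi z$. As in other quenches to the atomic limit [13], each spin component acquires a phase conditioned on the other. Wick's theorem gives, for $z\neq0$,

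$$
\langle c^\dagger_{z\uparrow}c_{0\uparrow}\rangle_T=\Pi_z\big[\cos^2(UT/2)-4\Pi_z^2\sin^2(UT/2)\big].
$$

For atomic wave numbers $|k|<\pi/2$ we have $4\sum_{z\ne0}\Pi_z^3e^{ikz}=\frac14-k^2/\pi^2$. In the limit $N\to\infty$, therefore,

$$
1-n_k=\Big(\frac34-\frac{k^2}{\pi^2}\Big)\sin^2\frac{UT}{2}. \tag{12}
$$

Every occupied orbital again passes through $F_j=0$.

These results persist at large finite $R$, uniformly in $N$. Write $H'=H_0+H_1$, where $H_0$ acts within cells and $H_1$ obeys Eq. (2) with constant $J_1$. In both limits $v+J_1\to0$. We claim that

$$
\big\|\sigma_j^z(T)\psi_0-e^{iH_0T}\sigma_j^ze^{-iH_0T}\psi_0\big\|\le C(v+J_1)\,T(1+T). \tag{13}
$$

This controls $n_j$, $F_j$ and each $\mathcal F_{ij}$.

By Duhamel's formula it suffices to bound $(a^\dagger Y-Y^\dagger a)\psi_t$, where $a$ is $a_j$ evolved under $H_0$ and $Y=[a,H-H_0]$. Write $a=\sum_xo_x$, where $o_x$ acts in cell $x$, has norm $N^{-1/2}$ and lowers $q_x$ by one. Then $Y=Y_V+Y_1$, with $Y_V=\sum_x\Phi_xo_x$ and $Y_1=[a,H_1]$. Odd operators on disjoint cells anticommute. Hence $\|Y_1\|^2\le\|\{Y_1,Y_1^\dagger\}\|\le CJ_1^2$, and likewise $\|\sum_yV(x-y)o_y\|\le CvN^{-1/2}$. For $x\ne y$ and $V=V(x-y)$,

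$$
\{\Phi_xo_x,\,o_y^\dagger\Phi_y\}=V^2o_y^\dagger o_x-V\big(\Phi_xo_y^\dagger o_x+o_y^\dagger o_x\Phi_y\big).
$$

Summing these terms and the diagonal terms $\Phi_x^2\{o_x,o_x^\dagger\}$ gives

$$
\|Y_V\chi\|^2+\|Y_V^\dagger\chi\|^2\le C\big(v+\max_x\|\Phi_x\chi\|\big)^2\qquad\text{for }\|\chi\|\le1 .
$$

Finally, $\|\Phi_x\psi_0\|$ and $\|\dot\Phi_x\|$ are at most $Cv$. Thus $\|\Phi_x\chi\|\le Cv(1+t)$ for both $\chi=\psi_t$ and $\chi=a\psi_t$, which proves Eq. (13).

The echo is also imperfect away from these limits. Suppose that the energy variance of $\psi_0$ is at least $\mathcal E^2N$. By Bessel's inequality, one may take for $\mathcal E$ the exchange integral between a real occupied and a real virtual Wannier function of one cell. This is the Coulomb self-energy of their product, so it is positive unless the product vanishes. Then there is a $T_0>0$, depending on $\mathcal E$ but not on $N$, such that

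$$
\sum_j(1-F_j)\ge2\mathcal E^2T^2N\qquad(0<T\le T_0). \tag{14}
$$

To see this, let $p_j=\|d_j\psi_T\|^2$, so that $1-F_j=4p_j(1-p_j)$. Equation (13) with $H_0=0$ gives $p_j\le1/2$ for small $T$. The list of vectors $(d_j(t)\psi_0)_j$ starts at zero with squared speed $\langle H\mathcal KH\rangle_0\ge2\mathcal E^2N$. Its squared acceleration is at most $\sum_\mu(\|\ddot c_\mu\psi_t\|^2+\|\ddot c^\dagger_\mu\psi_t\|^2)$.

Iterating Eq. (6) and moving the fields to the right bounds each of these norms by $C\max_x(1+\|\Phi_x\psi_t\|+\|\Phi_x^2\psi_t\|)$. Wick's theorem gives $\|\Phi_x^2\psi_0\|\le C$. This norm changes at a rate of at most $2\|\dot\Phi_x\|\|\Phi_x\psi_t\|+\|[\Phi_x,\dot\Phi_x]\|$, which is bounded for $t\le1$. Taylor's theorem now gives $(\sum_jp_j)^{1/2}\ge(\sqrt2\,\mathcal ET-CT^2)\sqrt N$, and Eq. (14) follows.

*Echo fidelity and entanglement entropy:* Call a set $A$ of $L$ orbitals a *window* if it lies in one band and its momenta fill at most two arcs of the Brillouin zone. Any $L$ consecutive qubits of a band form a window, including the first $L$ qubits studied in Ref. [2]. Let $S_A$ be the von Neumann entropy of $A$ in the state $\psi_T$, and let $h(n)=-n\log n-(1-n)\log(1-n)$. By Eq. (4), $h(n_j)=h[(1-\sqrt{F_j})/2]$.

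Our main result is the following. Under condition (I), every window satisfies

$$
0\le\sum_{j\in A}h\Big(\frac{1-\sqrt{F_j}}2\Big)-S_A\le Ce^{\kappa T}L\Big(\frac LN\Big)^{1/7}. \tag{15}
$$

Under condition (II), every family of disjoint windows of size $L\le N/3$ satisfies

$$
0\le\sum_A\Big[\sum_{j\in A}h\Big(\frac{1-\sqrt{F_j}}2\Big)-S_A\Big]\le\frac{Ce^{\kappa T}N}{[\log(N/L)]^{1/3}} . \tag{16}
$$

The left inequalities are subadditivity. The right ones are trivial unless $L/N$ is small, and we prove them in four steps, writing $\psi=\psi_T$.

The first step constructs the partner of an orbital. Let $\Lambda=\Lambda_+\cup\Lambda_-$ be the two arcs, one of which may be empty, and put $\varepsilon=|\Lambda|/N$. Choose $k_\tau\in\Lambda_\tau$ for $\tau=\pm$, so that $|k-k_\tau|<2\pi\varepsilon$ on $\Lambda_\tau$. Let $P$ project onto all plane waves $c_{k\beta}=N^{-1/2}\sum_xe^{-ikx}c_{x\beta}$ with $k\in\Lambda$, and call the remaining modes $B$. This splits $c_{x\beta}=c^+_{x\beta}+c^-_{x\beta}+c^B_{x\beta}$, with $\|c^\tau_{x\beta}\|\le\sqrt\varepsilon$. We treat $k\in\Lambda_+$, as the other arc is identical.

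Fix $\beta$ and integers $1\le s\le m\le1/(40\varepsilon)$. Take a profile $0\le w\le1$ that equals 1 for $0\le z<s$ and vanishes for $|z|>m$. Define

$$
b_x=\frac1{\sqrt s}\sum_{z=0}^{s-1}e^{-ik_+z}c_{x+z,\beta},\qquad D_x=\sum_zw(z)\,q_{x+z},\qquad O_x=D_x^Bb_x^B,
$$

where the superscript $B$ replaces every $c$ by $c^B$. The packet lies where $w=1$, so

$$
D_xb_x=-b_x+b_xD_x,\qquad (D_xb_x)^\dagger=b_x^\dagger D_x . \tag{17}
$$

For any family $X_x$, put $\widehat X_k=(Ns)^{-1/2}\sum_xe^{-ikx}X_x$. Parseval's identity reads $\sum_k\|\widehat X_k\psi\|^2=s^{-1}\sum_x\|X_x\psi\|^2$. Also $\widehat b_k=\theta_kc_{k\beta}$, with $|\theta_k|\ge1/2$ on $\Lambda_+$. We will show that there are numbers $\nu_{\beta\beta'}$ such that, for $k\in\Lambda_+$,

$$
\widehat O_k=\widehat{Db}_k+\sum_{\beta'}\nu_{\beta\beta'}c_{k\beta'}+E_k,\qquad
\sum_{k\in\Lambda_+}\big(\|E_k\psi\|^2+\|E_k^\dagger\psi\|^2\big)\le C|\Lambda|\,\delta^2, \tag{18}
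$$

where

$$
\delta^2=\|D_0\psi\|^2+e^{2\kappa T}\frac{\varepsilon m^2}{s}\log^2\frac1\varepsilon .
$$

Call $X_x$ *negligible* if $\|X_x\psi\|$ and $\|X_x^\dagger\psi\|$ are at most $C(\varepsilon m+\sqrt{\varepsilon s}\,\|D_0\psi\|)$. By Parseval's identity, negligible terms can be absorbed in $E_k$. Let $d\Gamma(\cdot)$ denote the one-body operator of a matrix, and let $w$ also denote multiplication by the profile centered at $x$. Then

$$
D_xb_x-O_x=D_x(b_x-b_x^B)+d\Gamma(wP+Pw-PwP)\,b_x^B .
$$

The first term is negligible, because $\|b_x-b_x^B\|\le\sqrt{\varepsilon s}$ and its commutator with $D_x$ has norm at most $\|wP\|\sqrt{\varepsilon s}\le C\varepsilon m$. The $PwP$ term is negligible because $\|d\Gamma(PwP)\|\le\operatorname{Tr}PwP\le C\varepsilon m$.

In $d\Gamma(wP)=\sum_{z,\tau,\beta'}w(z)c^\dagger_{x+z,\beta'}c^\tau_{x+z,\beta'}$, expand $e^{i(k-k_\tau)z}$ in powers of $z$. For each $\tau$ and $\beta'$, the term of order $l$ is a creation operator of norm at most $m^l\sqrt{2m+1}$ times an annihilation operator of norm at most $\sqrt\varepsilon(2\pi\varepsilon)^l/l!$. Thus $\|d\Gamma(wP)\|\le C\sqrt{\varepsilon m}$, and the orders $l\ge1$ contribute $O[(\varepsilon m)^{3/2}]$. We may therefore replace $b_x^B$ by $b_x$ and keep only $l=0$. Up to negligible terms,

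$$
D_xb_x-O_x\simeq\sum_{\tau,\beta'}\big(-c^\tau_{x\beta'}\,\xi_x^{\tau\beta'}+c^{\tau\dagger}_{x\beta'}\,\pi_x^{\tau\beta'}\big). \tag{19}
$$

Here $\xi=\omega^\dagger b$ and $\pi=\omega b$, with $\omega_x^{\tau\beta'}=\sum_zw(z)e^{-ik_\tau z}c_{x+z,\beta'}$. The two factors of each product in Eq. (19) commute up to $O(\varepsilon m)$, so their order is immaterial.

The second step replaces $\xi$ and $\pi$ by their means. Number conservation gives $\langle\pi\rangle=0$. The mean of $\xi$ does not depend on $x$, so it contributes at $k\in\Lambda_+$ only for $\tau=+$. This yields the linear term in Eq. (18), with $\nu_{\beta\beta'}=\langle\xi^{+\beta'}\rangle/\sqrt s$.

For the fluctuation $\tilde\xi=\xi-\langle\xi\rangle$ we use a local average, as in Gallagher's lemma [14]. Only Fourier components of $\tilde\xi_x$ within $4\pi\varepsilon$ of $k_+-k_\tau$ contribute to the transform of $c_x^\tau\tilde\xi_x$ on $\Lambda_+$. Put $m_0=2m+1$ and $Q=\lfloor1/(4\pi\varepsilon m_0)\rfloor\ge1$, and define

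$$
\bar\xi_x=\frac1Q\sum_{l=0}^{Q-1}e^{-i(k_+-k_\tau)lm_0}\,\tilde\xi_{x+lm_0}.
$$

This average multiplies each contributing component by a number of modulus at least $1/2$. Deleting the other components and applying Parseval's identity twice gives

$$
\sum_{k\in\Lambda_+}\big\|\widehat{c^\tau\tilde\xi}_k\,\psi\big\|^2\le\frac{4\varepsilon N}{s}\,\|\bar\xi_0\psi\|^2 .
$$

The $Q$ summands of $\bar\xi_0$ have disjoint supports, which together span at most $1/\varepsilon$ cells. For $Z=\bar\xi_0$ we therefore have $\|G(0)\|_2^2\le Cm/Q\le C\varepsilon m^2$. Equations (7) and (8) give $\|\bar\xi_0\psi\|^2\le Ce^{2\kappa T}\varepsilon m^2\log^2(1/\varepsilon)$. The same argument applies to $\pi$, with $k_++k_\tau$ in place of $k_+-k_\tau$. It also applies to both adjoints after reordering their factors. This proves Eq. (18).

The third step shows that each orbital decouples from the others. Any odd operator $X$ built from the modes with momenta in $\Lambda$ anticommutes with $\widehat O_k$. Inserting Eqs. (17) and (18) into $\langle\{X,\widehat O_k\}\rangle=0$ gives

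$$
\Big|\theta_k\langle Xc_{k\beta}\rangle-\sum_{\beta'}\nu_{\beta\beta'}\langle\{X,c_{k\beta'}\}\rangle\Big|\le\big(y_{k\beta}+\|E_k\psi\|+\|E_k^\dagger\psi\|\big)\|X\| ,
$$

where $y_{k\beta}=\|\widehat{bD}_k\psi\|+\|(\widehat{Db}_k)^\dagger\psi\|$. Summed over the whole Brillouin zone, these errors obey

$$
\sum_ky_{k\beta}^2\le\frac{4N}{s}\|D_0\psi\|^2 . \tag{20}
$$

The choice $X=c^\dagger_{k\beta'}$ shows that $\nu_{\beta\beta'}$ equals $\theta_k\langle c^\dagger_{k\beta'}c_{k\beta}\rangle$ up to the same error. We substitute this value, divide by $\theta_k$, and rotate the $f$ modes at momentum $k$ into the Bloch orbitals. Two orbitals of $A$ with the same momentum have opposite spins, so their one-body correlation vanishes. For every odd $X$ acting on $A$ and every $j\in A$ we obtain

$$
|\langle Xa_j\rangle-n_j\langle\{X,a_j\}\rangle|\le\eta_j\|X\|,\qquad
\sum_{j\in A}\eta_j^2\le CL\delta^2+C\sum_{k\in\Lambda,\beta}y_{k\beta}^2 . \tag{21}
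$$

Let $Y$ act on the orbitals of $A$ that precede $j$. For even $Y$, the choice $X=a_j^\dagger Y$ gives $|\langle(a_j^\dagger a_j-n_j)Y\rangle|\le\eta_j\|Y\|$. For odd $Y$, the choice $X=Y$ gives $|\langle Ya_j\rangle|\le\eta_j\|Y\|$. Every even operator on these orbitals and $j$ has the form

$$
a_j^\dagger a_jY_1+a_ja_j^\dagger Y_0+Y_2a_j+a_j^\dagger Y_3,
$$

with no block larger in norm than the operator itself. The reduced states commute with parity, so they satisfy $\|\rho_{\le j}-\rho_{<j}\otimes\rho_j\|_1\le4\eta_j$.

The Alicki–Fannes–Winter bound [15] states that the conditional entropy of a qubit differs by at most $2e\log2+(1+e)h[e/(1+e)]$ between states at trace distance at most $e\le1$. It follows that $h(n_j)-S(\rho_{\le j})+S(\rho_{<j})\le C\eta_j^{9/10}$, which is also trivially true for large $\eta_j$. Summing over $j$ gives

$$
\sum_{j\in A}h(n_j)-S_A\le C\sum_{j\in A}\eta_j^{9/10}. \tag{22}
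$$

The last step chooses the profile. Under condition (I), take $s=\lfloor\varepsilon^{-2/3}\rfloor$ and $m=2s$, and let $w$ fall linearly to zero over $s$ cells on each side. Since $\|w(\cdot+z)-w\|_2\le|z|\,\|\nabla w\|_2$, Eq. (9) gives $\|D_0\psi\|^2\le Ce^{2\kappa T}/s$. Equations (20) and (21) then yield

$$
\frac1L\sum_{j\in A}\eta_j^2\le Ce^{2\kappa T}\Big(\frac1{\varepsilon s^2}+\varepsilon s\log^2\frac1\varepsilon\Big)\le Ce^{2\kappa T}\varepsilon^{1/3}\log^2\frac1\varepsilon .
$$

Equation (22) and Hölder's inequality prove Eq. (15), because $3/20>1/7$.

Under condition (II), take $s=1$, $m=\lfloor(N/L)^{1/3}\rfloor$ and

$$
w(z)=\max\Big\{0,\;1-\frac{\log(1+|z|)}{\log(1+m)}\Big\}.
$$

We have $\sum_y\log^2\frac{1+|y+z|}{1+|y|}\le C|z|$ and $\|w\|_2^2\le Cm/\log^2m$. Hence $\|w(\cdot+z)-w\|_2^2\le C\min(|z|,m)/\log^2m$, and Eq. (9) gives $\|D_0\psi\|^2\le Ce^{2\kappa T}/\log m$. For $s=1$ the numbers $y_{k\beta}$ do not depend on the window, and each momentum occurs in at most $f$ windows. Summing Eq. (21) over the family and using Eq. (20) gives $\sum_j\eta_j^2\le Ce^{2\kappa T}N/\log(N/L)$. Equation (22) and Hölder's inequality now prove Eq. (16).

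*Molecular geometry and the volume law:* Let $S_L$ be the entropy of the first $L$ qubits. For well-separated H₂ molecules at a fixed time, Eqs. (11), (13) and (15) give

$$
\frac{S_L}{L}=h\big(p(T)\big)+O\big[(L/N)^{1/7}\big]+o(1), \tag{23}
$$

where the last term vanishes as $R\to\infty$, uniformly in $N$ and $L$. At the equilibrium bond length the slope is positive unless $\Omega T$ is a multiple of $2\pi$, so there is no area law. The slope oscillates in time with a maximum of about 0.29 bits per qubit. For bonds with $E\le2K$ it reaches one bit. For the stretched equidistant ring, Eqs. (12), (13) and (16) show that almost every narrow window of the occupied band carries $h(n_k)$ per qubit, which also reaches one bit.

The restriction to small $L/N$ is necessary. For isolated molecules the whole occupied band has entropy $Nh(p)$, only half the sum over its $2N$ qubits. In H₄ the cuts $L=2,3,4$ already contain at least half of that band, so they cannot reveal the slope in Eq. (23).

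We also obtain a criterion for any molecule obeying Eq. (2) and condition (II). At fixed $T$,

$$
\liminf_{N\to\infty}\frac1N\max_LS_L>0\quad\Longleftrightarrow\quad\liminf_{N\to\infty}\frac1N\sum_j(1-F_j)>0 . \tag{24}
$$

The forward direction follows from $S_L\le\sum_jh(n_j)$. For the converse, use $h(n_j)\ge(1-F_j)\log2$ and divide the bands into windows of size $\lfloor\varepsilon N\rfloor$, discarding $O(\varepsilon N)$ leftover qubits. For small fixed $\varepsilon$, Eq. (16) shows that the entropies of these $O(1/\varepsilon)$ windows have an extensive sum, so one of them is extensive. If that window lies between the cuts $L_1$ and $L_2$, the Araki–Lieb inequality [16] gives $S_{L_1}+S_{L_2}\ge S_A$. Together with Eq. (14), this proves a volume law for $0<T\le T_0$ at every geometry where the initial determinant has extensive energy variance.

*Conclusions:* We have shown that the echo fidelity determines the entanglement density of delocalized orbitals in periodic molecules. The enhancement of operator spreading reported in Ref. [2] persists for long, widely spaced hydrogen rings. The suggested change from an area law to a volume law does not: both geometries obey a volume law, with different slopes. This law is no sign of ergodicity, since it holds for isolated molecules, whose state is a product in localized orbitals.

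Our bounds assume a periodic geometry and a finite localized basis, and we have not optimized their constants or exponents. They fix the slope for times up to order $\log(N/L)$ in insulators. For a metallic determinant they do so for most windows and over a shorter time. The entropy density at large $L/N$, the behavior at longer times, and a nonperturbative treatment of the Fermi-liquid ground states of Ref. [8] remain open.

---

[1] S. McArdle, S. Endo, A. Aspuru-Guzik, S. C. Benjamin, and X. Yuan, Rev. Mod. Phys. **92**, 015003 (2020).

[2] K. J. Joven and V. M. Bastidas, arXiv:2405.12289.

[3] X. Mi *et al.*, Science **374**, 1479 (2021).

[4] T.-C. L. Hsu, M. B. McDermott, and M. Van Raamsdonk, arXiv:1210.0054.

[5] G. Ehlers, J. Sólyom, Ö. Legeza, and R. M. Noack, arXiv:1508.07477.

[6] R. Lundgren, F. Liu, P. Laurell, and G. A. Fiete, arXiv:1909.05140.

[7] D. Aliverti-Piuri, J. Liebert, and C. Schilling, arXiv:2610.32974.

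[8] M. O. Flynn, L.-H. Tang, A. Chandran, and C. R. Laumann, arXiv:2203.08154.

[9] R. L. Hudson, J. Appl. Probab. **10**, 502 (1973).

[10] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972).

[11] D. V. Else, F. Machado, C. Nayak, and N. Y. Yao, arXiv:1809.06369. For commuting long-range interactions, see M. Lemm and T. Wessel, arXiv:2411.19241.

[12] A. Szabo and N. S. Ostlund, *Modern Quantum Chemistry* (Dover, 1996).

[13] D. Iyer, R. Mondaini, S. Will, and M. Rigol, Phys. Rev. A **90**, 031602(R) (2014).

[14] P. X. Gallagher, Invent. Math. **11**, 329 (1970).

[15] R. Alicki and M. Fannes, J. Phys. A **37**, L55 (2004); A. Winter, Commun. Math. Phys. **347**, 291 (2016).

[16] H. Araki and E. H. Lieb, Commun. Math. Phys. **18**, 160 (1970).
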